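\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\bz}{{\bm z}}
\newcommand{\br}{{\bm r}}
\newcommand{\bk}{{\bm k}}
\newcommand{\be}{{\bm e}}
\newcommand{\one}{\mathds 1}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\tP}{\widetilde\Phi}
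\newcommand{\tV}{\widetilde V}
\newcommand{\tm}{\widetilde\mu}
\newcommand{\un}[1]{\lVert #1\rVert_{\mathrm u}}
\newcommand{\av}[2]{\left\langle #1\right\rangle_{#2}}

\title{Ground states for the junction of arbitrary quasi 1D periodic systems with Coulomb interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When two semi-infinite periodic wires are put in contact, their electrons must settle at a common Fermi level. In the reduced Hartree--Fock model, Cao constructed a ground state for such a junction under three hypotheses: a moment bound on the periodic densities, a rotational symmetry of the nuclei, and a spectral gap common to both wires. We remove all three, allow point nuclei, and classify all the ground states. Each wire has a closed interval of admissible Fermi levels. If the two intervals meet, the junction has one ground state potential for each point of their intersection, and no other. If they are at a distance $\delta>0$, the junction has exactly one ground state potential and density. Its Fermi level is halfway between the two intervals, and the wires carry opposite excess charges, of average size $\delta/(4\log|x|)$ per unit length. All these states are thermodynamic limits of finite systems. We also prove that the moment bound always holds, and that the self-consistent Coulomb equations have a solution for every locally uniformly bounded distribution of nuclei in $\R^3$.
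\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Physical background and mathematical models}

A contact between two nanotubes, polymers or quantum wires differs from a contact between two bulk solids, because the electric field spreads in the vacuum around the wires and is poorly screened. L\'eonard and Tersoff~\cite{LT} and Odintsov~\cite{Od} found, in effective models of nanotubes, that the charge exchanged at such a contact is not confined to a thin layer and has a logarithmic tail. We study these junctions in the reduced Hartree--Fock (rHF) model~\cite{So91}, with electrons moving in $\R^3$ and interacting through the Coulomb potential.

Infinite systems without symmetry are well understood in Thomas--Fermi--von Weizs\"acker theory. The equations have a unique solution for general bulk configurations of nuclei~\cite{CLL98}, and polymers and thin films are treated in~\cite{BLB}. Less is known in the rHF model, see the review~\cite{GLO}. The results for the Coulomb interaction concern periodic crystals~\cite{CLL01}, homogeneous wires~\cite{BLMM}, perturbations of an insulator~\cite{CDL} or of the free Fermi sea~\cite{FLLS}, and the energy per unit volume of stationary random systems~\cite{CLaL}. The self-consistent equations of non-periodic systems have been solved for the Yukawa interaction~\cite{CLaL,La}, and quasi-periodic layers have recently been treated in the presence of screening electrodes~\cite{CGP}.

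The closest work, and to our knowledge the only one on quasi 1D junctions in this model, is that of Cao~\cite{Cao}. (We use the numbering of its arXiv version.) For smooth nuclei, Cao builds a reference Hamiltonian by gluing the two periodic potentials, minimizes the energy relative to its Fermi sea, and proves that the resulting density does not depend on the gluing. Three hypotheses are made:
\begin{enumerate}
\item[(a)] the periodic densities have a finite first transverse moment~\cite[Assumption~1]{Cao}; whether this always holds is left open in~\cite[Remark~2.9]{Cao};
\item[(b)] the nuclei have a rotational symmetry, whose role is to exclude a transverse dipole;
\item[(c)] both wires are insulating, with Fermi levels in a common gap~\cite[Assumption~2]{Cao}.
\end{enumerate}
Hypothesis (c) excludes every metal, and every pair of wires whose Fermi levels cannot be matched. In this article we solve the junction problem without any of these hypotheses.

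\subsection{Summary of main results}

In Section~\ref{sec:general} we call ground state any solution of the rHF equations whose potential is uniformly locally square integrable. No reference state, no finiteness of the energy and no boundary condition at infinity are imposed. Theorem~\ref{thm:general} shows that ground states exist for every locally uniformly bounded distribution of nuclei. It also bounds the density by the inverse fourth power of the distance to the nuclei, and shows that a ground state of a wire or of a sheet is determined by one real number. Theorem~\ref{thm:per} treats periodic wires. There the ground state is unique up to the choice of the Fermi level in a closed interval $I\subset(-\infty,0]$, and hypothesis (a) always holds.

Section~\ref{sec:junction} contains our main result, Theorem~\ref{thm:main}. Let $I_L$ and $I_R$ be the intervals of the two wires. The potentials of the ground states of the junction are in one-to-one correspondence with the minimizers of
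\[
\epsilon\longmapsto \mathrm{dist}(\epsilon,I_L)^2+\mathrm{dist}(\epsilon,I_R)^2 .
\]
We also identify the thermodynamic limit, the state far inside each wire, and the charge transfer with its exact constant. The electrostatic energy relative to the two wires is finite if and only if $I_L\cap I_R\neq\emptyset$. In the opposite case, the ground state is therefore not a finite energy perturbation of the kind used in~\cite{Cao,CDL}.

The proofs are gathered in Section~\ref{sec:proofs}. They rest on two observations. First, a localized form of the monotonicity of the density with respect to the potential makes the square of the difference of two self-consistent potentials almost subharmonic. This replaces the spectral gap. Second, the mean of the potential over a ball of radius $R$ follows an unstable differential equation in the variable $\log\log R$, whose bounded trajectories select the Fermi level. For the a priori bounds we adapt two ideas from Thomas--Fermi type theories: coherent states~\cite{Li81}, and maximum principles for a combination of the potential and the density~\cite{BL,So90,CLL98}.

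\section{A reduced Hartree--Fock description of infinite systems}
\label{sec:general}

We write $\bx=(x,\br)\in\R\times\R^2$ and $\be=(1,0,0)$. The ball of center $\bz$ and radius $s$ is $B(\bz,s)$, and $B_s=B(0,s)$. We set $\av{W}{s}=|B_s|^{-1}\int_{B_s}W$, and we say that $W$ \emph{tends to $c$ in mean} if $\av{(W-c)^2}{s}\to0$ as $s\to\infty$. Potentials and charges are real. The Coulomb form is $D(f_1,f_2)=\iint f_1(\bx)f_2(\by)|\bx-\by|^{-1}\,d\bx\,d\by$, and $\dot H^1=\{\psi\in L^6(\R^3)\mid\nabla\psi\in L^2(\R^3)\}$.

\subsection{Mathematical preliminaries}

\paragraph{Nuclei and potentials.}
Let $\mathcal M$ be the set of non-negative measures $\mu$ on $\R^3$ such that $\un{\mu}:=\sup_{\bz}\mu(B(\bz,1))<\infty$. It contains both smeared and point nuclei. Let $L^2_{\rm unif}$ be the space of functions such that $\un{\Phi}:=\sup_{\bz}\|\Phi\|_{L^2(B(\bz,1))}<\infty$.

Fix a real radial $f\in C_c^\infty(B_1)$ with $\int f^2=1$, and set
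\[
g=f^2,\qquad g_{\bz,\ell}=\ell^{-3}g\Big(\frac{\cdot-\bz}{\ell}\Big),\qquad Y=\frac1{|\cdot|}-g\star\frac1{|\cdot|},\qquad \tm=\mu\star g .
\]
By Newton's theorem, $0\le Y\le|\cdot|^{-1}\one_{B_1}$. Hence
\[
-\Delta(\mu\star Y)=4\pi(\mu-\tm),\qquad \un{\mu\star Y}+\|\tm\|_{L^\infty}\le C\un{\mu}.
\]

\paragraph{Fermi seas.}
Let $\Phi\in L^2_{\rm unif}$. Then $\Phi$ is infinitesimally $\Delta$-bounded, with constants controlled by $\un{\Phi}$, see~\cite[Theorem~XIII.96]{RS}. Thus $h=-\frac12\Delta-\Phi$ is self-adjoint on $H^2(\R^3)$, is bounded from below, and has $C_c^\infty(\R^3)$ as a core. A self-adjoint operator $\gamma$ is a \emph{Fermi sea} for $\Phi$ if
\begin{equation}\label{eq:sea}
\one_{(-\infty,0)}(h)\le\gamma\le\one_{(-\infty,0]}(h).
\end{equation}
Such an operator commutes with $h$ and satisfies $h\gamma=-h_-$, where $h_-=\max(-h,0)$. The operators $(1-\Delta)\gamma^{1/2}$ and $(1-\Delta)h\gamma^{1/2}$ are bounded in terms of $\un{\Phi}$. Given an orthonormal basis $(e_i)$ of $L^2(\R^3)$, we put $u_i=\gamma^{1/2}e_i$. The density of $\gamma$ is the bounded continuous function
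\begin{equation}\label{eq:density}
\rho_\gamma(\bx)=\sum_i|u_i(\bx)|^2=\big\langle K_\bx,(1-\Delta)\gamma(1-\Delta)K_\bx\big\rangle,\qquad K_\bx=\frac{\rme^{-|\cdot-\bx|}}{4\pi|\cdot-\bx|}\in L^2(\R^3).
\end{equation}
We write $\rho$ for $\rho_\gamma$ when there is no ambiguity, and we set $\tau=\sum_i|\nabla u_i|^2$.

\begin{lemma}[Local properties of Fermi seas]\label{lem:sea}
Let $\gamma$ be a Fermi sea for $\Phi\in L^2_{\rm unif}$.
\begin{enumerate}
\item The norm $\|\rho\|_{L^\infty}$ is bounded in terms of $\un{\max(\Phi,0)}$ only.
\item The functions $\tau$ and $\Delta\rho$ are in $L^1_\loc$, and $|\nabla\rho|^2\le4\rho\tau$, $\Delta\rho\ge2\tau-4\Phi\rho$.
\item Let $\alpha=\int g_{\bz,\ell}\Phi$ and $\beta=(\int g_{\bz,\ell}\Phi^2)^{1/2}$. There are constants $C_0,c_0>0$, depending only on $f$, such that
\begin{equation}\label{eq:coherent}
\alpha\ell^2\ge C_0\quad\Longrightarrow\quad\int g_{\bz,\ell}\,\rho\ge c_0\,\alpha^{7/2}\beta^{-2}.
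\end{equation}
\item If $\gamma_1,\gamma_2$ are Fermi seas for $\Phi_1,\Phi_2$, then for every real Lipschitz function $\chi$ with compact support,
\begin{equation}\label{eq:monotone}
\int\chi^2(\Phi_1-\Phi_2)(\rho_1-\rho_2)\ge-\frac12\int|\nabla\chi|^2(\rho_1+\rho_2).
\end{equation}
\end{enumerate}
\end{lemma}
This lemma is proved in Section~\ref{pf:sea}.

\subsection{Ground states for a general nuclear distribution}

As in~\cite{Cao}, we allow an additional charge $v\in L^{6/5}(\R^3)$ of arbitrary sign.

\begin{definition}[Ground state]\label{def:gs}
Let $\nu=\mu+v$ with $\mu\in\mathcal M$ and $v\in L^{6/5}(\R^3)$. A \emph{ground state} for $\nu$ is a pair $(\gamma,\Phi)$ such that $\Phi\in L^2_{\rm unif}$, $\gamma$ is a Fermi sea for $\Phi$, and
\begin{equation}\label{eq:poisson}
-\Delta\Phi=4\pi(\nu-\rho_\gamma)\quad\text{in }\mathcal D'(\R^3).
\end{equation}
It has \emph{Fermi level} $\epsilon$ if $\Phi$ tends to $\epsilon$ in mean.
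\end{definition}

When there is a Fermi level, the mean-field potential $V=\epsilon-\Phi$ tends to $0$ in mean, and the equations take the usual form
\[
H=-\tfrac12\Delta+V,\qquad \one_{(-\infty,\epsilon)}(H)\le\gamma\le\one_{(-\infty,\epsilon]}(H),\qquad-\Delta V=4\pi(\rho_\gamma-\nu).
\]
The name is justified by convexity. If $Q$ is a finite rank operator with range in $H^2$ and $0\le\gamma+Q\le1$, the change of grand canonical energy is $\Tr(hQ)+\frac12D(\rho_Q,\rho_Q)$, which is non-negative by~\eqref{eq:sea}.

When $v=0$ we remove the singularities of the potential by setting
\begin{equation}\label{eq:tilde}
\tP=\Phi-\mu\star Y,\qquad q=\rho-\tm,\qquad\text{so that}\quad\Delta\tP=4\pi q.
\end{equation}
By interior elliptic estimates, $\tP$ is bounded in $C^1(\R^3)$ in terms of $\un{\Phi}$ and $\un{\mu}$.

We say that a sequence $(\gamma_n,\Phi_n)$ \emph{converges} to $(\gamma,\Phi)$ if $\Phi_n\to\Phi$ in $L^2_\loc$, $\gamma_n\to\gamma$ in the weak operator topology, and $\rho_{\gamma_n}\to\rho_\gamma$ locally uniformly.

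Finite systems are described variationally. If $\mu$ has compact support and $\epsilon<0$, we minimize
\begin{equation}\label{eq:finite}
\Tr\Big(\big(-\tfrac12\Delta-\epsilon\big)\gamma\Big)-\int\rho_\gamma\big(\nu\star|\cdot|^{-1}\big)+\frac12D(\rho_\gamma,\rho_\gamma)
\end{equation}
over the operators $0\le\gamma\le1$ with $\Tr((1-\Delta)\gamma)<\infty$. Minimizers exist and share the same density (see Section~\ref{pf:general}), and we write $\Phi[\nu,\epsilon]=\epsilon+(\nu-\rho_\gamma)\star|\cdot|^{-1}$.

\begin{theorem}[General properties of ground states]\label{thm:general}
Let $\mu\in\mathcal M$ and $v\in L^{6/5}(\R^3)$. The constant $C$ below depends only on an upper bound for $\un{\mu}$.
\begin{enumerate}
\item \textbf{(Universal bounds.)} With $d(\bx)=\mathrm{dist}(\bx,\mathrm{supp}\,\mu)$, every ground state for $\mu$ satisfies
\begin{equation}\label{eq:universal}
\tP\le C(1+d)^{-2},\qquad \rho\le C(1+d)^{-4}.
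\end{equation}
\item \textbf{(Existence.)} There is a ground state for $\mu+v$. If $\mu$ has compact support and $\epsilon<0$, every minimizer of~\eqref{eq:finite} forms a ground state with $\Phi[\mu+v,\epsilon]$, and
\begin{equation}\label{eq:finitebounds}
\big\|\Phi[\mu,\epsilon]-\mu\star Y\big\|_{L^\infty}\le C+|\epsilon|,\qquad
\big\|\nabla\big(\Phi[\mu+v,\epsilon]-\Phi[\mu,\epsilon]\big)\big\|_{L^2}^2\le4\pi D(v,v).
\end{equation}
\item \textbf{(Rigidity.)} Assume that $\mu(B_s)=O(s^2)$ as $s\to\infty$. Let $(\gamma_1,\Phi_1)$ and $(\gamma_2,\Phi_2)$ be ground states for $\mu+v$. Then $W=\Phi_1-\Phi_2$ tends in mean to a constant, and $\int_{B_s}|\nabla W|^2=o(s)$. If the constant is zero, then $\Phi_1=\Phi_2$ and $\rho_1=\rho_2$.
\end{enumerate}
\end{theorem}
The proof is given in Section~\ref{pf:general}. The growth condition in the last item holds for nuclei lying in a tube or in a slab. We do not know whether rigidity holds for general bulk systems.

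\subsection{Quasi 1D periodic systems}

Fix $b\ge2$ and let $T_b=\{|\br|\le b\}$. A \emph{wire} of period $a>0$ is a measure $\mu\in\mathcal M$ which is supported in $T_b$ and invariant under the translation by $a\be$. Its unit cell is $\Gamma=[-a/2,a/2)\times\R^2$. We use the periodic Green's function of~\cite[Definition~2.2 and Lemma~2.3]{Cao}, see also~\cite{BLB}. After rescaling, it reads
\[
G=-\frac2a\log|\br|+\widetilde G,\qquad-\Delta G=4\pi\sum_{n\in\Z}\delta_{na\be}.
\]
Here $\widetilde G$ is periodic, integrable on $\Gamma$, has zero mean in $x$, and decays exponentially as $|\br|\to\infty$. Convolution over $\Gamma$ is denoted by $\star_\Gamma$.

For $a=1$ and smooth $\mu$, the periodic problem of~\cite{Cao} consists in minimizing
\begin{equation}\label{eq:Eper}
\mathcal E_\per(\gamma)=\Tr_\Gamma\big(-\tfrac12\Delta\gamma\big)+\frac12D_\Gamma(\rho_\gamma-\mu,\rho_\gamma-\mu),\qquad
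D_\Gamma(u,u)=4\pi\sum_{n\in\Z}\int_{\R^2}\frac{|\widehat u(n,\bk)|^2\,d\bk}{4\pi^2n^2+|\bk|^2}.
\end{equation}
Here $\Tr_\Gamma$ is the trace per unit cell and $u\mapsto\widehat u$ is the unitary Fourier transform on $\Gamma$. The admissible states are the periodic operators $0\le\gamma\le1$ for which $\Tr_\Gamma\gamma$ and both terms of~\eqref{eq:Eper} are finite. They are automatically neutral~\cite[Lemma~2.5]{Cao}.

\begin{theorem}[Ground states of a periodic wire]\label{thm:per}
Let $\mu$ be a wire.
\begin{enumerate}
\item \textbf{(Classification.)} There are a periodic potential $V_\per$, a periodic projector $\gamma_\per$ and a non-empty closed interval $I\subset(-\infty,0]$ such that the ground states for $\mu$ are exactly the pairs $(\gamma_\per,\epsilon-V_\per)$ with $\epsilon\in I$. With $H_\per=-\frac12\Delta+V_\per$, one has $\gamma_\per=\one_{(-\infty,\epsilon]}(H_\per)$ for all $\epsilon\in I$. The interval $I$ is either a point or the closure of a connected component of $\R\setminus\sigma(H_\per)$.
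\item \textbf{(Neutrality and decay.)} The density $\rho_\per$ of $\gamma_\per$ satisfies $\int_\Gamma\rho_\per=\mu(\Gamma)$, and $V_\per=(\rho_\per-\mu)\star_\Gamma G$. With $\tV_\per=V_\per+\mu\star Y$,
\begin{equation}\label{eq:perdecay}
\rho_\per\le\frac{C}{(1+|\br|)^4},\qquad|\tV_\per|\le\frac C{1+|\br|},\qquad|\nabla\tV_\per|\le\frac C{(1+|\br|)^2}.
\end{equation}
In particular $(\gamma_\per,\epsilon-V_\per)$ has Fermi level $\epsilon$.
\item \textbf{(The summability condition always holds.)} If $a=1$ and $\mu$ is smooth, $\gamma_\per$ is the unique minimizer of~\eqref{eq:Eper}. Hence the minimizing density satisfies $\int_\Gamma|\br|\rho_\per<\infty$.
\end{enumerate}
\end{theorem}
The proof is given in Section~\ref{pf:per}. We call $I$ the \emph{Fermi interval} of the wire. It is a point for a metal, the closure of a gap for an insulator, and $(-\infty,0]$ for $\mu=0$.

\begin{prop}[Metallic wires with prescribed Fermi level]\label{prop:example}
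There is $\epsilon_0<0$ such that, for each $\epsilon\in[\epsilon_0,0]$, some smooth non-zero wire depending only on $|\br|$ has Fermi interval $\{\epsilon\}$ (for a suitable radius $b$).
\end{prop}
The construction is in Section~\ref{pf:example}. It shows that two wires may have disjoint Fermi intervals, and that the Fermi level may vanish.

\begin{remark}
Theorem~2.7 of~\cite{Cao} also asserts that the Fermi level can be chosen strictly negative. We do not use this assertion. Its proof takes the essential spectrum of each Bloch fiber to be $[0,\infty)$, whereas it is $[\xi^2/2,\infty)$ at quasi-momentum $\xi\in[-\pi,\pi)$. Proposition~\ref{prop:example} shows that strict negativity fails in our class of wires, which is larger than the class of~\cite{Cao}. Our proofs use only the power law~\eqref{eq:universal}.
\end{remark}

\section{Mean--field stability for the junction of two arbitrary wires}
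\label{sec:junction}

\subsection{Mathematical description of the junction system}

Let $\mu_L,\mu_R$ be two wires, with arbitrary periods $a_L,a_R$. For $j\in\{L,R\}$ we denote by $\gamma_j$, $\rho_j$, $V_j$, $\tV_j$ and $I_j$ the objects given by Theorem~\ref{thm:per}. We set $\R_L=(-\infty,0)$ and $\R_R=(0,\infty)$. The nuclear distribution of the junction is $\nu_J=\mu_J+v$, where $v\in L^{6/5}(\R^3)$ and $\mu_J\in\mathcal M$ is any measure supported in $T_b$ such that
\[
\mu_J=\mu_L\ \text{ on }\{x<-b\},\qquad\mu_J=\mu_R\ \text{ on }\{x>b\}.
\]
Let $I_J$ be the set of minimizers of $\mathrm{dist}(\cdot,I_L)^2+\mathrm{dist}(\cdot,I_R)^2$, that is
\[
I_J=\begin{cases}I_L\cap I_R&\text{if }I_L\cap I_R\ne\emptyset,\\ \{\text{the midpoint of the gap between $I_L$ and $I_R$}\}&\text{otherwise.}\end{cases}
\]
We write $P_L$, $P_R$, $P_J$ for the nearest point projections of $\R$ onto $I_L$, $I_R$, $I_J$.

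To compare the junction with the two wires we use conical cut-offs, which can absorb the field of a transverse dipole. Fix a smooth $\theta:\R\to[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and set
\begin{equation}\label{eq:theta}
\omega=(b^2+|\br|^2)^{1/2},\qquad\theta_L(\bx)=\theta(-x/\omega),\qquad\theta_R(\bx)=\theta(x/\omega).
\end{equation}

\subsection{Properties of the junction system}

\begin{theorem}[Ground states of the junction]\label{thm:main}
The following statements hold for every junction $\nu_J$.
\begin{enumerate}
\item \textbf{(Existence, uniqueness and selection of the Fermi level.)} Every ground state for $\nu_J$ has a Fermi level, which belongs to $I_J$. For each $\epsilon\in I_J$ there is a ground state with Fermi level $\epsilon$, and its potential and its density are unique.
\item \textbf{(Thermodynamic limit.)} Let $\epsilon_n<0$ converge to $\epsilon_\infty\in(-\infty,0]$. Then $\Phi[\one_{|x|\le n}\mu_J+v,\epsilon_n]$ converges in $L^2_\loc$ to the potential of the ground states with Fermi level $P_J(\epsilon_\infty)$. The densities converge locally uniformly.
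\end{enumerate}
Let now $(\gamma,\Phi)$ be a ground state with Fermi level $\epsilon$, and set $V=\epsilon-\Phi$ and $\kappa_j=\epsilon-P_j(\epsilon)$.
\begin{enumerate}
\setcounter{enumi}{2}
\item \textbf{(Behavior inside the wires.)} As $|t|\to\infty$ with $t\in a_j\Z\cap\R_j$, the state $(\gamma,\Phi)$ recentered at $t\be$ converges to $(\gamma_j,P_j(\epsilon)-V_j)$. Thus $V$ approaches $V_j+\kappa_j$ along the wire $j$.
\item \textbf{(Charge transfer.)} For every $\varphi\in C_c^\infty(\R^3)$,
\begin{equation}\label{eq:transfer}
\lim_{s\to\infty}\frac{2\log s}{s}\int_{\R^3}\varphi\Big(\frac\bx s\Big)\,(\rho_\gamma-\nu_J)(d\bx)=\kappa_L\int_{-\infty}^0\varphi(y,0)\,dy+\kappa_R\int_0^\infty\varphi(y,0)\,dy.
\end{equation}
\item \textbf{(Electrostatic energy.)} The field $\nabla(V-\theta_LV_L-\theta_RV_R)$ is square integrable outside some ball if and only if $I_L\cap I_R\ne\emptyset$.
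\end{enumerate}
\end{theorem}
The proof is given in Section~\ref{pf:main}.

If the Fermi intervals meet, then $\kappa_L=\kappa_R=0$. If $\min I_R-\max I_L=\delta>0$, then $\kappa_L=-\kappa_R=\delta/2$. The bands of the left wire are raised by $\delta/2$ and those of the right wire are lowered by $\delta/2$. In the averaged sense~\eqref{eq:transfer}, the left wire gains $\delta/(4\log|x|)$ electrons per unit length and the right wire loses as many. This is a rigorous form of the logarithmic tail of~\cite{LT,Od}. In this case the thermodynamic limit does not depend on the chemical potential of the finite systems.

\begin{remark}
Under hypotheses (a)--(c), the states of~\cite[Proposition~3.5]{Cao} are ground states in the sense of Definition~\ref{def:gs}. Indeed their mean-field potential is the sum of a bounded function vanishing as $|\br|\to\infty$ and of an $L^6$ function. Item~1 therefore contains the independence of the cut-off proved in~\cite[Theorem~3.6]{Cao}. As there, the density matrix is determined up to its restriction to $\mathrm{Ker}(H-\epsilon)$. The theorem also covers a defect or a dislocation in a single wire, and the end of a wire ($\mu_R=0$). It concerns equilibrium only, and says nothing about steady states driven by two different chemical potentials.
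\end{remark}

\section{Proofs of the results}
\label{sec:proofs}

We start with a standard fact. If $F\ge0$ is $C^1$ and superharmonic in $B(\bz,4\ell)$, then
\begin{equation}\label{eq:harnack}
\Big(\ell^{-3}\int_{B(\bz,\ell)}F^2\Big)^{1/2}+\frac1\ell\int_{B(\bz,\ell)}(-\Delta F)\le C\inf_{B(\bz,\ell)}F .
\end{equation}
The weak Harnack inequality~\cite[Theorem~8.18]{GT} bounds $\ell^{-3/2}\|F\|_{L^2(B(\bz,2\ell))}$ by the right-hand side. The second term is then estimated by testing $-\Delta F$ against a cut-off function.

\subsection{Proof of Lemma~\ref{lem:sea}}
\label{pf:sea}

\paragraph{Bound on the density.} Since $\gamma\le\rme^{-h}$, we have $\rho\le\|\rme^{-h/2}\|^2_{L^2\to L^\infty}$. Let $h_0=-\frac12\Delta-\max(\Phi,0)$. The Feynman--Kac formula gives $|\rme^{-h/2}u|\le\rme^{-h_0/2}|u|$. Moreover $\rme^{-h_0/2}$ maps $L^2$ into $H^2\subset L^\infty$, with a norm controlled by $\un{\max(\Phi,0)}$.

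\paragraph{Differential inequality.} Denote by $h[\,\cdot\,]$ the quadratic form of $h$. For $u\in H^2$ and $\chi$ as in item~4, the IMS identity reads $h[\chi u]=\mathrm{Re}\langle\chi u,\chi hu\rangle+\frac12\int|\nabla\chi|^2|u|^2$. The operators $\chi\gamma^{1/2}$ and $\chi h\gamma^{1/2}$ are Hilbert--Schmidt, so we can sum over the $u_i$:
\begin{equation}\label{eq:ims}
\sum_ih[\chi u_i]=-\Tr(\chi h_-\chi)+\frac12\int|\nabla\chi|^2\rho .
\end{equation}
As $\int\chi^2|\Phi|\rho<\infty$, it follows that $\tau\in L^1_\loc$. We may therefore sum in $L^1_\loc$ the identities
\[
\Delta|u_i|^2=2|\nabla u_i|^2-4\Phi|u_i|^2-4\,\mathrm{Re}(\overline{u_i}\,hu_i).
\]
The function $-\sum_i\mathrm{Re}(\overline{u_i}\,hu_i)$ is the density of $h_-$, hence is non-negative. The bound on $\nabla\rho$ is the Cauchy--Schwarz inequality.

\paragraph{Lower bound on the density.} Let $C_0=2\|\nabla f\|_{L^2}^2$ and $\phi_{\bm p}=\ell^{-3/2}f((\bx-\bz)/\ell)\rme^{\rmi\bm p\cdot\bx}$. If $\alpha\ell^2\ge C_0$ and $|\bm p|^2\le\alpha/2$, then
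\[
\langle\phi_{\bm p},h\phi_{\bm p}\rangle=\frac{|\bm p|^2}2+\frac{C_0}{4\ell^2}-\alpha\le-\frac\alpha2,\qquad\|h\phi_{\bm p}\|\le C\alpha+\beta\le C\beta .
\]
Since $-\langle\phi,h\phi\rangle\le\|\one_{(-\infty,0)}(h)\phi\|\,\|h\phi\|$, we obtain $\langle\phi_{\bm p},\gamma\phi_{\bm p}\rangle\ge c\alpha^2\beta^{-2}$. By Plancherel's formula, $\int g_{\bz,\ell}\rho=(2\pi)^{-3}\int\langle\phi_{\bm p},\gamma\phi_{\bm p}\rangle\,d\bm p$, and~\eqref{eq:coherent} follows.

\paragraph{Monotonicity.} Let $E_k=\Tr(\chi(h_k)_-\chi)$ for $k=1,2$, and let $u_i=\gamma_2^{1/2}e_i$. From $h_1\ge-(h_1)_-$ and $\gamma_2\le1$ we get $\sum_ih_1[\chi u_i]\ge-E_1$. Writing $h_1=h_2-(\Phi_1-\Phi_2)$ and using~\eqref{eq:ims} for $h_2$, this becomes
\[
-E_2+\frac12\int|\nabla\chi|^2\rho_2-\int\chi^2(\Phi_1-\Phi_2)\rho_2\ge-E_1 .
\]
Adding the same inequality with the indices exchanged gives~\eqref{eq:monotone}. \qed

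\subsection{Proof of Theorem~\ref{thm:general}}
\label{pf:general}

\paragraph{Upper bound on the potential.}
Let $(\gamma,\Phi)$ be a ground state for $\mu$, and let $A=\sup\tP<\infty$. Choose $\bz$ with $\tP(\bz)\ge A-1$. In $B(\bz,4)$, the function
\[
F=A-\tP+\tfrac{2\pi}3\|\tm\|_{L^\infty}\big(16-|\bx-\bz|^2\big)
\]
satisfies $F\ge0$, $-\Delta F\ge4\pi\rho$ and $F(\bz)\le C$. By~\eqref{eq:harnack}, both $\|A-\Phi\|_{L^2(B(\bz,1))}$ and $\int_{B(\bz,1)}\rho$ are at most $C$. With $\ell=1$ and $A\ge0$, the numbers $\alpha$ and $\beta$ of Lemma~\ref{lem:sea} are therefore $A+O(1)$. If $A$ is large, \eqref{eq:coherent} gives $A^{3/2}\le C$. Hence $\tP\le A_0$, where $A_0$ depends only on $\un{\mu}$. Item~1 of Lemma~\ref{lem:sea} then gives $\rho\le C$.

\paragraph{Decay of the potential.}
Suppose that $B(\bz_0,d)$ does not meet $\mathrm{supp}\,\mu$, with $d\ge2$. In $B(\bz_0,d/2)$ we have $\Phi=\tP\le A_0$ and $\Delta\Phi=4\pi\rho$. Let $M$ be the maximum of $(d/2-|\bx-\bz_0|)^2\Phi(\bx)$ on the closure of this ball. It is enough to bound $M$, so we assume $M\ge64C_0$.

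Let $\bz$ be a maximum point, $A=\Phi(\bz)$ and $\ell=(d/2-|\bz-\bz_0|)/8$. Then $M=64A\ell^2$, and $\Phi\le4A$ in $B(\bz,4\ell)$. Applying~\eqref{eq:harnack} to $4A-\Phi$ gives $\beta\le CA$ and $\int_{B(\bz,\ell)}\rho\le CA\ell$. Moreover $\alpha\ge A$, because $\Phi$ is subharmonic and $g$ is radial. By~\eqref{eq:coherent}, $A^{3/2}\le CA\ell^{-2}$. Thus $M=64A\ell^2\le CA_0^{1/2}$, and $\Phi(\bz_0)\le Cd^{-2}$.

\paragraph{Decay of the density.}
Suppose that $B(\bz,d)$ does not meet $\mathrm{supp}\,\mu$, with $d\ge4$. Put $\ell=d/8$ and $N=\int_{B(\bz,\ell)}\rho$. We know that $\Phi\le C_1\ell^{-2}$ in $B(\bz,4\ell)$, where we may take $C_1\ge1$. By~\eqref{eq:harnack}, $C_1\ell^{-2}-\Phi\ge cN/\ell$ in $B(\bz,\ell)$. Item~2 of Lemma~\ref{lem:sea} gives
\[
\Delta\rho\ge\lambda\rho\quad\text{in }B(\bz,\ell),\qquad\lambda=4cN\ell^{-1}-4C_1\ell^{-2}.
\]
Let $\overline\rho(t)$ be the mean of $\rho$ on the sphere of center $\bz$ and radius $t$. Then $(t\overline\rho)''\ge\lambda\,t\overline\rho$. For $t\le\ell/(2\sqrt{C_1})$ we have $\lambda t^2\ge-1$, and Sturm comparison (after mollifying $\rho$) yields
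\[
\overline\rho(t)\ge\rho(\bz)\frac{\sinh(\sqrt\lambda\,t)}{\sqrt\lambda\,t}\ge\rho(\bz)\Big(1+\frac{\lambda t^2}6\Big)\ge\frac{2c}{3}\,\rho(\bz)\frac{Nt^2}\ell ,
\]
for either sign of $\lambda$. Integrating over the ball of radius $\ell/(2\sqrt{C_1})$, we find $N\ge c'\rho(\bz)N\ell^4$. If $N=0$ then $\rho(\bz)=0$. In all cases $\rho(\bz)\le Cd^{-4}$, which completes the proof of item~1.

\paragraph{Finite systems.}
Let $\mu$ have compact support and $\epsilon<0$. We write
\[
\nu\star|\cdot|^{-1}=\mu\star Y+(\tm+v)\star|\cdot|^{-1},\qquad\mu\star Y\in L^{5/2},\quad\tm+v\in L^{6/5}.
\]
By the Lieb--Thirring inequality and the Cauchy--Schwarz inequality for $D$, the functional~\eqref{eq:finite} is at least $c\,\Tr((1-\Delta)\gamma)-C$. A minimizing sequence thus has a subsequence converging weakly-$*$ in the energy space, whose densities converge weakly in $L^{6/5}\cap L^{5/3}$. The functional is lower semicontinuous along it, so a minimizer $\gamma$ exists, as in~\cite{So91}. Its density is unique by strict convexity. Differentiating along segments shows that $\gamma$ minimizes $\Tr(h\,\cdot)$ for $h=-\frac12\Delta-\Phi[\nu,\epsilon]$. This is~\eqref{eq:sea}, so we have a ground state.

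Let $\varrho$ be the difference of the densities for $\mu+v$ and for $\mu$. The potentials differ by $(v-\varrho)\star|\cdot|^{-1}\in\dot H^1$. We test each linear minimization problem with the other minimizer and add the two inequalities. This gives $D(v-\varrho,\varrho)\ge0$. Hence $D(v-\varrho,v-\varrho)\le D(v,v)$, which is the second bound in~\eqref{eq:finitebounds}.

For the first bound we take $v=0$, and we only need a lower bound on $\tP$. Let $\zeta\in C_c^\infty(\R^3)$ be non-negative and equal to $1$ near $0$, and set $w=2\mu\star(\zeta|\cdot|)\ge0$. The functions $w$, $\nabla w$ and $\Delta w-4\mu\star Y$ are bounded by $C\un{\mu}$. By item~2 of Lemma~\ref{lem:sea}, $2\nabla w\cdot\nabla\rho\ge-2\tau-2|\nabla w|^2\rho$, and therefore
\[
\Delta(\rme^w\rho)\ge\rme^w\rho\,\big(-4\Phi+\Delta w-|\nabla w|^2\big)\ge\rme^w\rho\,(-4\tP-C_2).
\]
Since $\Delta\tP\le4\pi\rho$, the continuous function $U=\rme^w\rho-\tP$ is subharmonic where $-4\tP>C_2+4\pi$. As $\rme^w\rho\le C$, it is subharmonic on $\{U>C_3\}$ for some $C_3$ depending only on $\un{\mu}$. At infinity $\rho\to0$ by~\eqref{eq:universal}, and $\tP\to\epsilon$ because $q\in L^1\cap L^\infty$. The maximum principle gives $-\tP\le U\le\max(C_3,|\epsilon|)$.

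\paragraph{Existence.}
We use the following lemma.

\begin{lemma}[Compactness]\label{lem:compact}
Let $(\gamma_n,\Phi_n)$ be ground states for $\mu_n+v_n$, with $\un{\mu_n}$ and $\un{\Phi_n}$ bounded. Assume that $\mu_n\to\mu$ vaguely and $v_n\rightharpoonup v$ in $L^{6/5}$. Then a subsequence converges to a ground state for $\mu+v$. If $v_n=0$, then along it $\tP_n\to\tP$ locally uniformly.
\end{lemma}
\begin{proof}
The $\Delta\Phi_n$ are locally bounded as measures. Hence $\Phi_n$ is bounded in $W^{1,4/3}_\loc$, and a subsequence converges in $L^2_\loc$ to some $\Phi\in L^2_{\rm unif}$. Then $h_nu\to hu$ for $u\in C_c^\infty$, so $h_n\to h$ in the strong resolvent sense.

After a further extraction, the bounded sequence $(1-\Delta)\gamma_n(1-\Delta)$ converges weakly to $(1-\Delta)\gamma(1-\Delta)$, for some $0\le\gamma\le1$. For $\psi\in C_c((-\infty,0))$ we pass to the limit in $\gamma_n\psi(h_n)=\psi(h_n)$. For $\psi\in C_c((0,\infty))$ we pass to the limit in $\gamma_n\psi(h_n)=0$. This proves~\eqref{eq:sea}. By~\eqref{eq:density}, the densities are equicontinuous and converge pointwise to $\rho_\gamma$, so~\eqref{eq:poisson} holds in the limit. The last claim follows from the $C^1$ bound on $\tP_n$.
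\end{proof}

By~\eqref{eq:finitebounds} and the Sobolev inequality, the potentials $\Phi[\one_{B_n}\mu+v,-1]$ are bounded in $L^2_{\rm unif}$. The lemma yields a ground state for $\mu+v$, and item~2 is proved.

\paragraph{Rigidity.}
Testing~\eqref{eq:poisson} against a cut-off at scale $t\ge1$, we see that every ground state satisfies
\begin{equation}\label{eq:growth}
\int_{B_t}\rho\le\mu(B_{2t})+C\|v\|_{L^{6/5}}\,t^{1/2}+C\un{\Phi}\,t .
\end{equation}
For $S\ge2s\ge2$, let $\Lambda=\Lambda_{s,S}$ be the compactly supported solution of $\Delta\Lambda=|B_S|^{-1}\one_{B_S}-|B_s|^{-1}\one_{B_s}$. With $t=|\bx|$, it is given by
\[
4\pi\Lambda=\frac{3s^2-t^2}{2s^3}-\frac{3S^2-t^2}{2S^3}\quad(t\le s),\qquad4\pi\Lambda=\frac{(S-t)^2(2S+t)}{2S^3t}\quad(s\le t\le S),
\]
and it vanishes for $t\ge S$. Thus $\sqrt\Lambda$ is Lipschitz, and
\begin{equation}\label{eq:Lambda}
\frac{\one_{B_s}}{16\pi s}\le\Lambda\le\frac1{\max(s,|\bx|)},\qquad|\nabla\sqrt\Lambda|^2\le\frac C{\max(s,|\bx|)^3}.
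\end{equation}
If $\Delta W$ is bounded in $B_{2S}$, integrating $\Lambda\,\Delta(W^2)$ by parts gives
\begin{equation}\label{eq:green}
\av{W^2}{s}+\frac1{8\pi s}\int_{B_s}|\nabla W|^2\le\av{W^2}{S}-2\int\Lambda\,W\Delta W .
\end{equation}

\begin{lemma}[Almost monotonicity]\label{lem:mono}
Let $S\ge2s\ge2$. Consider two ground states whose nuclear distributions coincide in $B_{2S}$, and such that $\int_{B_t}(\rho_1+\rho_2)\le Mt^2$ for all $t\ge1$. Then $W=\Phi_1-\Phi_2$ satisfies
\begin{equation}\label{eq:mono}
\av{W^2}{s}+\frac1{8\pi s}\int_{B_s}|\nabla W|^2\le\av{W^2}{S}+\frac{CM}s .
\end{equation}
\end{lemma}
\begin{proof}
In $B_{2S}$ we have $\Delta W=4\pi(\rho_1-\rho_2)$. By~\eqref{eq:monotone} with $\chi=\sqrt\Lambda$, the last term of~\eqref{eq:green} is at most $4\pi\int|\nabla\sqrt\Lambda|^2(\rho_1+\rho_2)$. By~\eqref{eq:Lambda} and a dyadic decomposition, this is at most $CM/s$.
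\end{proof}

In the situation of item~3, \eqref{eq:growth} shows that~\eqref{eq:mono} holds for all $S\ge2s\ge2$. The function $\av{W^2}{s}$ is bounded. Taking the lower limit in $S$ and then the upper limit in $s$, we find that it converges and that $s^{-1}\int_{B_s}|\nabla W|^2\to0$. By the Poincar\'e inequality, $\av{W^2}{s}-\av{W}{s}^2\to0$. The continuous function $s\mapsto\av{W}{s}$ thus has a convergent square, so it has a limit $c$. It follows that $W$ tends to $c$ in mean.

If $c=0$, then~\eqref{eq:mono} gives $\av{W^2}{s}\le C/s$, so that $\int_{B_s}(W^2+\rho_1+\rho_2)\le Cs^2$. Let $\chi_n$ be equal to $1$ in $B_n$, to $2-\log|\bx|/\log n$ in $B_{n^2}\setminus B_n$, and to $0$ outside. By~\eqref{eq:monotone},
\[
\int|\nabla(\chi_nW)|^2=\int|\nabla\chi_n|^2W^2-\int\chi_n^2W\Delta W\le\int|\nabla\chi_n|^2\big(W^2+2\pi(\rho_1+\rho_2)\big)\le\frac C{\log n}.
\]
Hence $W$ is constant. So $W=0$, and $\rho_1=\rho_2$ by~\eqref{eq:poisson}. \qed

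\subsection{Large scale behavior of quasi 1D ground states}

For a ground state with $v=0$ we define the smooth mean
\[
m_\Phi(s)=\int g(\by)\,\tP(s\by)\,d\by .
\]
It is a bounded $C^1$ function of $s>0$.

\begin{lemma}\label{lem:blowdown}
Let $(\gamma_n,\Phi_n)$ be ground states for measures $\mu_n$ supported in $T_b$, with $\un{\mu_n}$ and $\un{\Phi_n}$ bounded. Let $s_n\to\infty$.
\begin{enumerate}
\item The functions $\tP_n(s_n\,\cdot)-m_{\Phi_n}(s_n)$ are uniformly bounded and tend to $0$ locally uniformly on $\{\br\ne0\}$. Moreover $\Phi_n(s_n\,\cdot)-m_{\Phi_n}(s_n)\to0$ in $L^2_\loc(\R^3)$.
\item Assume also that $\mu_n=\mu$ in $B_{2s_n}$, that $m_{\Phi_n}(s_n)\to m$, and that $(\gamma_n,\Phi_n)$ converges to a ground state $(\gamma,\Phi)$ for $\mu$ with Fermi level $\epsilon$. Then no ground state for $\mu$ has a Fermi level strictly between $\epsilon$ and $m$.
\end{enumerate}
\end{lemma}
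\begin{proof}
1. By~\eqref{eq:universal}, $|q_n|\le C(1+|\br|)^{-4}$. The uniformly bounded functions $\tP_n(s_n\,\cdot)$ thus have Laplacians bounded by $Cs_n^{-2}|\br|^{-4}$. Every subsequence has a further subsequence which converges, locally uniformly off the axis, to a bounded harmonic function. A line is a polar set in $\R^3$, so this function extends harmonically to $\R^3$. It is constant by Liouville's theorem, and $m_{\Phi_n}(s_n)$ tends to the same constant by dominated convergence. The last claim follows since $\int_{B_t}(\mu_n\star Y)^2\le Ct$ for $t\ge1$.

2. Let $(\gamma',\Phi')$ be a ground state for $\mu$ with Fermi level $k$ strictly between $\epsilon$ and $m$. For fixed $s$ we have $m_{\Phi_n}(s)\to m_\Phi(s)$, and $m_\Phi(s)\to\epsilon$ as $s\to\infty$. By the intermediate value theorem, there are $S_n\le s_n$ with $S_n\to\infty$ and $m_{\Phi_n}(S_n)=k$ for large $n$. By item~1, $\av{(\Phi_n-\Phi')^2}{S_n}\to0$. Lemma~\ref{lem:mono} with $S=S_n$ gives in the limit $\av{(\Phi-\Phi')^2}{s}\le C/s$. Letting $s\to\infty$ we find $\epsilon=k$, a contradiction.
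\end{proof}

We will use item~2 in the following form: if the Fermi levels of the ground states for $\mu$ form a closed interval, then $\epsilon$ is the projection of $m$ onto this interval.

\subsection{Proof of Theorem~\ref{thm:per}}
\label{pf:per}

\paragraph{Every ground state has a periodic potential.}
Ground states exist by Theorem~\ref{thm:general}. Let $(\gamma,\Phi)$ be one of them. Its translate by $a\be$ is another one. By Lemma~\ref{lem:blowdown}, $\av{(\Phi-m_\Phi(s))^2}{2s}\to0$, so $\Phi(\cdot+a\be)-\Phi$ tends to $0$ in mean. By rigidity, $\Phi$ and $\rho$ are periodic.

Recall that $|q|\le C(1+|\br|)^{-4}$. Let $\overline q(\br)$ be the mean of $q$ in $x$, and set
\begin{equation}\label{eq:Vtilde}
\tV=q\star_\Gamma G=-2\int_{\R^2}\log|\br-\br'|\,\overline q(\br')\,d\br'+q\star_\Gamma\widetilde G .
\end{equation}
The last term is $O((1+|\br|)^{-4})$. Splitting the integral at $|\br'|=|\br|/2$, we get
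\[
\tV=-2\Big(\int_{\R^2}\overline q\Big)\log|\br|+O(|\br|^{-1})\qquad\text{as }|\br|\to\infty .
\]
The function $\tP+\tV$ is harmonic with at most logarithmic growth, hence equal to a constant $\epsilon$. Since $\tP$ is bounded, $\int\overline q=0$, which is neutrality. The bounds~\eqref{eq:perdecay} follow, the last one by interior gradient estimates. The first bound in~\eqref{eq:universal} gives $\epsilon\le0$. Finally $G-g\star G=\sum_nY(\cdot-na\be)$ by the mean value property. So $\Phi=\epsilon-V$, with $V=\tV-\mu\star Y=(\rho-\mu)\star_\Gamma G$.

\paragraph{The Fermi level is not an eigenvalue.}
We follow Thomas~\cite{Th}. The Bloch fibers of $h$ are the operators $T_\xi+V$ on $L^2(\Gamma)$, where $T_\xi$ is the Fourier multiplier with symbol
\[
t_\xi(n,\bk)=\tfrac12\big((2\pi n/a+\xi)^2+|\bk|^2\big)-\epsilon .
\]
Since $\epsilon\le0$, the symbol does not vanish when $\xi$ is in the complex strip $0<\mathrm{Re}\,\xi<2\pi/a$. There $VT_\xi^{-1}$ is an analytic family of compact operators, because $\mu\star Y\in L^2(\Gamma)$ and $\tV$ is bounded and vanishes at infinity.

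Take $\xi=\pi/a+\rmi s$ and set $p_n=(2n+1)\pi/a$. Then $|t_\xi|\ge s|p_n|$. The integral $\int|t_\xi(n,\bk)|^{-2}d\bk$ is at most $C/(s|p_n|)$ for all $n$, and at most $C/p_n^2$ if $|p_n|\ge2s$. Hence, as $s\to\infty$,
\[
\|\tV T_\xi^{-1}\|=O(s^{-1}),\qquad\|(\mu\star Y)T_\xi^{-1}\|_{\mathfrak S_2}^2=O(s^{-1}\log s).
\]
By the analytic Fredholm theorem, $1+VT_\xi^{-1}$ is invertible outside a discrete subset of the strip. Almost every fiber of $h$ is therefore injective, and $\mathrm{Ker}\,h=\{0\}$. Thus $\gamma=\one_{(-\infty,\epsilon]}(-\frac12\Delta+V)$, which is a periodic projector.

\paragraph{Uniqueness.}
For two ground states, $W=\Phi_1-\Phi_2$ is periodic and $\int_{B_s}|\nabla W|^2=o(s)$. So $W$ is constant. All ground states therefore have the same density and the same potential $V=V_\per$. Their density matrices are nested projectors with the same density, hence are equal to one operator $\gamma_\per$. The pair $(\gamma_\per,\epsilon-V_\per)$ is a ground state exactly when
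\[
\sup\sigma\big(H_\per|_{\mathrm{Ran}\,\gamma_\per}\big)\le\epsilon\le\inf\sigma\big(H_\per|_{\mathrm{Ker}\,\gamma_\per}\big).
\]
This proves items~1 and~2.

\paragraph{The variational problem.}
Let $a=1$, let $\mu$ be smooth, and put $u=\rho_\per-\mu\in L^1(\Gamma)\cap L^2(\Gamma)$. By neutrality and~\eqref{eq:perdecay}, $\widehat u(0,\bk)=O(|\bk|)$, so $D_\Gamma(u,u)<\infty$. By~\eqref{eq:ims}, the kinetic energy per cell of $\gamma_\per$ is finite. Thus $\gamma_\per$ is admissible.

The function $4\pi\widehat u/(4\pi^2n^2+|\bk|^2)$ is integrable on $\Z\times\R^2$. Its inverse transform vanishes at infinity and solves the same Poisson equation as $V_\per$, so it equals $V_\per$. For an admissible $\gamma'$ with density $\rho'$, it follows that $D_\Gamma(u,\rho'-\rho_\per)=\int_\Gamma V_\per(\rho'-\rho_\per)$. Let $h=H_\per-\epsilon$ with $\epsilon\in I$, and $h_+=h+h_-$. Both states being neutral,
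\[
\mathcal E_\per(\gamma')-\mathcal E_\per(\gamma_\per)=\Tr_\Gamma(h_+\gamma')+\Tr_\Gamma\big(h_-(1-\gamma')\big)+\frac12D_\Gamma(\rho'-\rho_\per,\rho'-\rho_\per).
\]
The three terms are non-negative. Since $\mathrm{Ker}\,h=\{0\}$, the first two vanish together only if $\gamma'=\gamma_\per$. \qed

\subsection{Proof of Proposition~\ref{prop:example}}
\label{pf:example}

We choose the potential first and deduce the nuclei. A fixed point argument makes the nuclear density compactly supported in $\br$.

For $u\in H^1(\R^2)$ with zero mean on the unit disc, the Poincar\'e inequality on dyadic discs gives $\int(1+|\br|)^{-3}|u|^2\le C\int|\nabla u|^2$. Hence there is $\eta>0$ such that $-\frac12\Delta_\br-F$ has at most one negative eigenvalue whenever $|F|\le2\eta(1+|\br|)^{-3}$. Fix a smooth radial $F_0\not\equiv0$, supported in the unit disc, with $0\le F_0\le\eta(1+|\br|)^{-3}$. Since the dimension is two, $-\frac12\Delta_\br-F_0$ has a negative eigenvalue, which we denote by $-4\lambda$.

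Let $\mathcal K$ be the set of continuous radial functions with $|\psi|\le\min(\eta,\lambda)(1+|\br|)^{-3}$, endowed with the uniform norm. For $\psi\in\mathcal K$, the operator $-\frac12\Delta_\br-F_0-\psi$ has exactly one negative eigenvalue $E_\psi\in[-5\lambda,-3\lambda]$. This eigenvalue and its positive normalized eigenfunction $\phi_\psi$, which is radial, depend continuously on $\psi$. Uniformly in $\psi$, we have $\phi_\psi\le C\rme^{-\sqrt\lambda|\br|}$ by the maximum principle, and $\phi_\psi\ge c>0$ on the unit disc by Harnack's inequality.

Fix $t\in[-\lambda,0]$. By separation of variables, the Fermi sea in $\R^3$ for $t+F_0+\psi$ has the density
\[
n_\psi=\pi^{-1}\sqrt{2(t-E_\psi)}\;\phi_\psi^2 .
\]
Choose $\ell$ so large that $4\pi\ell\,n_\psi\ge\Delta F_0$ for all $\psi$ and $t$. For $S\ge1$, let $0\le\zeta_S\le1$ be smooth and radial, equal to $0$ for $|\br|\le S$ and to $1$ for $|\br|\ge S+1$. Define
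\[
\mathcal T\psi=2\ell\,\log|\cdot|\star(\zeta_Sn_\psi-c_\psi F_0),\qquad c_\psi=\frac{\int\zeta_Sn_\psi}{\int F_0}\ge0 ,
\]
where the convolution is in $\R^2$. The source is radial and has zero integral, so Newton's theorem gives $|\mathcal T\psi|\le C\ell\,\rme^{-\sqrt\lambda\max(S,|\br|)}$. The gradients of the functions $\mathcal T\psi$ are uniformly bounded. For $S$ large, $\mathcal T$ is therefore a continuous compact map of $\mathcal K$ into itself. By Schauder's theorem it has a fixed point $\psi$, which is smooth by elliptic regularity. Set
\[
\Phi(\bx)=\ell^{-2}(t+F_0+\psi)\Big(\frac\br\ell\Big),\qquad\mu(\bx)=\ell^{-3}\Big((1-\zeta_S)n_\psi+c_\psi F_0-\frac{\Delta F_0}{4\pi\ell}\Big)\Big(\frac\br\ell\Big).
\]
Then $\mu$ is smooth, non-negative and supported in a tube. The Fermi sea for $\Phi$ has density $\rho=\ell^{-3}n_\psi(\br/\ell)$, and $\Delta\Phi=4\pi(\rho-\mu)$. We have obtained a ground state with Fermi level $t/\ell^2$, and $\mu\ne0$ by neutrality. The spectrum of $H_\per$ is $[E_\psi/\ell^2,\infty)$ and contains $t/\ell^2$ in its interior. Hence $I=\{t/\ell^2\}$, and we can take $\epsilon_0=-\lambda/\ell^2$. \qed

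\subsection{Proof of Theorem~\ref{thm:main}}
\label{pf:main}

The uniqueness of the potential and of the density at a given Fermi level is item~3 of Theorem~\ref{thm:general}. In Steps 1 to 5 we take $v=0$. In Steps 1 to 4, $(\gamma,\Phi)$ is an arbitrary ground state for $\mu_J$, and $m=m_\Phi$. By Lemma~\ref{lem:blowdown}, $\Phi$ has Fermi level $\epsilon$ if and only if $m(s)\to\epsilon$. The same lemma shows that $m$ varies slowly:
\begin{equation}\label{eq:slow}
m(sy)-m(s)\xrightarrow[s\to\infty]{}0\quad\text{locally uniformly in }y\in(0,\infty).
\end{equation}
We write $q_j=\rho_j-\tm_j$.

\paragraph{Step 1. The state far inside the wires.}
We claim that, as $|x|\to\infty$ in $\R_j$ and locally uniformly in $\br$,
\begin{equation}\label{eq:leads}
\tP(x,\br)+\tV_j(x,\br)-P_j\big(m(|x|)\big)\to0,\qquad q(x,\br)-q_j(x,\br)\to0 .
\end{equation}
Let $t_n\in a_j\Z\cap\R_j$ with $|t_n|\to\infty$, and let $(\gamma_n,\Phi_n)$ be the state recentered at $t_n\be$. For large $n$, its nuclear distribution equals $\mu_j$ in $B_{2s_n}$, where $s_n=|t_n|/4$. By Lemma~\ref{lem:compact} and Theorem~\ref{thm:per}, a subsequence converges to $(\gamma_j,\epsilon'-V_j)$ for some $\epsilon'\in I_j$. We may also assume that $m(|t_n|)\to m_\infty$.

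Item~1 of Lemma~\ref{lem:blowdown}, applied to $\Phi$ at the scale $|t_n|$, shows that $m_{\Phi_n}(s_n)\to m_\infty$. Item~2 then gives $\epsilon'=P_j(m_\infty)$. Since the sequence $(t_n)$ is arbitrary, \eqref{eq:leads} follows with the help of~\eqref{eq:slow}.

\paragraph{Step 2. The charge at large scales.}
We claim that for every $\varphi\in C_c^\infty(\R^3)$, as $s\to\infty$,
\begin{equation}\label{eq:charge}
\frac{2\log s}s\int q(\bx)\,\varphi\Big(\frac\bx s\Big)\,d\bx=\sum_{j=L,R}\big(m(s)-P_j(m(s))\big)\int_{\R_j}\varphi(y,0)\,dy+o(1).
\end{equation}
Let $\Psi(\bx)=\varphi(\bx)\log|\br|$. Then $\Delta\Psi=2\pi\varphi(x,0)\,\delta_{\br=0}+\Psi_1$, where $\Psi_1$ is integrable with compact support. Since $\Delta\Psi$ has total mass zero, $\int\Psi_1=-2\pi\int\varphi(y,0)\,dy$. Lemma~\ref{lem:blowdown} and dominated convergence give
\[
\frac1{2\pi}\int\tP(s\,\cdot)\,\Delta\Psi=\int_\R\varphi(y,0)\big(\tP(sy,0)-m(s)\big)\,dy+o(1).
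\]
By~\eqref{eq:tilde}, the left-hand side equals
\[
\frac2s\int q(\bx)\,\varphi\Big(\frac\bx s\Big)\big(\log|\br|-\log s\big)\,d\bx .
\]
In the term containing $\log|\br|$, we can replace $\varphi(\bx/s)$ by $\varphi(x/s,0)$. The error is $O(1/s)$, because $|q|\le C(1+|\br|)^{-4}$. The left-hand side of~\eqref{eq:charge} is therefore equal to
\begin{equation}\label{eq:A}
\int_\R\varphi(y,0)\big(m(s)-\mathcal A(sy)\big)\,dy+o(1),\qquad\mathcal A(x)=\tP(x,0)-2\int_{\R^2}q(x,\br)\log|\br|\,d\br .
\end{equation}
The function $\mathcal A$ is bounded. By~\eqref{eq:leads} and dominated convergence, as $|x|\to\infty$ in $\R_j$,
\[
\mathcal A(x)=P_j\big(m(|x|)\big)-\Big(\tV_j(x,0)+2\int_{\R^2}q_j(x,\br)\log|\br|\,d\br\Big)+o(1).
\]
The expression in large parentheses is periodic in $x$, and its mean is zero by~\eqref{eq:Vtilde}. Its contribution to~\eqref{eq:A} thus tends to $0$. Using~\eqref{eq:slow}, we obtain~\eqref{eq:charge}.

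\paragraph{Step 3. A differential equation for the mean.}
We view the radial function $g$ as a function of the radius and set $\varphi_0(\by)=\int_{|\by|}^\infty t\,g(t)\,dt$. Then $\varphi_0\in C_c^\infty(\R^3)$, $\nabla\varphi_0=-g(\by)\,\by$, and $\int_{\R_j}\varphi_0(y,0)\,dy=1/(4\pi)$. Hence
\[
s\,m'(s)=-\int\nabla\varphi_0\cdot\nabla\big(\tP(s\,\cdot)\big)=\frac{4\pi}s\int q(\bx)\,\varphi_0\Big(\frac\bx s\Big)\,d\bx .
\]
By~\eqref{eq:charge},
\begin{equation}\label{eq:ode}
s\log s\;m'(s)=\mathcal F(m(s))+o(1),\qquad\mathcal F(m)=m-\tfrac12\big(P_L(m)+P_R(m)\big).
\end{equation}
The function $\mathcal F$ is the derivative of the convex function $\frac14\big(\mathrm{dist}(\cdot,I_L)^2+\mathrm{dist}(\cdot,I_R)^2\big)$. It is non-decreasing and vanishes exactly on $I_J$.

Let $m_1>\max I_J$ and $c=\mathcal F(m_1)/2>0$. Choose $s_1$ such that the error in~\eqref{eq:ode} is at most $c$ in absolute value for $s\ge s_1$. If $m(s)\ge m_1$ for some $s\ge s_1$, then $m'\ge c/(s\log s)$ from that point on. This is impossible, since $m$ is bounded and $\int^\infty ds/(s\log s)=\infty$. The same argument applies below $I_J$ when $I_J$ is bounded from below. Therefore
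\begin{equation}\label{eq:dist}
\mathrm{dist}(m(s),I_J)\xrightarrow[s\to\infty]{}0 .
\end{equation}
If $I_L\cap I_R=\emptyset$, this shows that the ground state has as Fermi level the only point of $I_J$.

\paragraph{Step 4. The case $I_L\cap I_R\ne\emptyset$.}
For $k\in I_L\cap I_R$, consider the bounded function
\[
W=\tP+\theta_L\tV_L+\theta_R\tV_R-k .
\]
Let $\eta_L=\theta(-x/(2\omega))$ and $\eta_R=\theta(x/(2\omega))$. On the support of $\eta_j$ we have $\theta_j=1$ and $|x|\ge2b$, so that
\[
W=\Phi-(k-V_j),\qquad\Delta W=4\pi(\rho-\rho_j).
\]
As $k\in I_j$, the operator $\gamma_j$ is a Fermi sea for $k-V_j$. We can thus apply~\eqref{eq:monotone} with $\chi=\eta_j\sqrt\Lambda$.

The functions $1-\eta_L^2-\eta_R^2$ and $\nabla\eta_j$ are supported in $\{|x|\le4\omega\}$. In this region $\omega$ is comparable with $1+|\bx|$, and the derivatives of order $p$ of $\theta_j$ and $\eta_j$ are $O(\omega^{-p})$. By~\eqref{eq:universal} and~\eqref{eq:perdecay}, we have there $|\Delta W|\le C(1+|\bx|)^{-3}$. Writing $1=\eta_L^2+\eta_R^2+(1-\eta_L^2-\eta_R^2)$, we obtain
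\[
-\int\Lambda\,W\Delta W\le C\int\frac{|\nabla\sqrt\Lambda|^2}{(1+|\br|)^4}+C\int\Lambda\Big(\frac1{(1+|\bx|)^6}+\frac{|W|}{(1+|\bx|)^3}\Big).
\]
By~\eqref{eq:Lambda} and~\eqref{eq:green}, for $S\ge2s\ge2$,
\begin{equation}\label{eq:glued}
\av{W^2}{s}+\frac1{8\pi s}\int_{B_s}|\nabla W|^2\le\av{W^2}{S}+\frac Cs+C\int_{B_S}\frac{|W|\,d\bx}{(1+|\bx|)^3\max(s,|\bx|)} .
\end{equation}
Since $W$ is bounded, the last two terms are $O(s^{-1}\log(2s))$.

Now let $k$ be a cluster value of $m(s)$ at infinity. It belongs to $I_L\cap I_R$ by~\eqref{eq:dist}. If $m(S_n)\to k$ with $S_n\to\infty$, then $\av{W^2}{S_n}\to0$ by Lemma~\ref{lem:blowdown} and~\eqref{eq:perdecay}. Hence $\av{W^2}{s}\le Cs^{-1}\log(2s)$, and the ground state has Fermi level $k$. This bound also implies $\int|W|(1+|\bx|)^{-3}<\infty$. The last term of~\eqref{eq:glued} is then $O(1/s)$, and a second use of~\eqref{eq:glued} gives
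\begin{equation}\label{eq:finiteenergy}
\nabla W\in L^2(\R^3).
\end{equation}

\paragraph{Step 5. Finite junctions.}
Let $\epsilon_n<0$ tend to $\epsilon_\infty$, and let $\Phi_n=\Phi[\one_{|x|\le n}\mu_J,\epsilon_n]$. By~\eqref{eq:finitebounds}, $\tP_n$ is uniformly bounded. For $n\ge b$ and $|\bx|\ge4n$, \eqref{eq:universal} gives $|\Delta\Phi_n|\le C|\bx|^{-4}$. Moreover $\Phi_n\to\epsilon_n$ at infinity. Comparing $\pm(\Phi_n-\epsilon_n)$ with $C(n|\bx|^{-1}-|\bx|^{-2})$, we get
\[
|\Phi_n-\epsilon_n|\le Cn/|\bx|\qquad\text{for }|\bx|\ge4n .
\]
On the other hand, $\Phi_n(n\,\cdot)$ is asymptotically constant by Lemma~\ref{lem:blowdown}. The constant can only be $\epsilon_\infty$, that is
\begin{equation}\label{eq:outer}
\Phi_n(n\,\cdot)\to\epsilon_\infty\quad\text{in }L^2_\loc(\R^3).
\end{equation}
By Lemma~\ref{lem:compact} and Steps 3 and 4, every subsequence has a further subsequence converging to a ground state for $\mu_J$ with Fermi level in $I_J$.

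Let us show that every $k\in I_J$ is attained. This is clear if $I_J$ is a point. Otherwise $k\in I_L\cap I_R$, and we choose $\epsilon_n=k-1/n$. Let $W_n=\tP_n+\theta_L\tV_L+\theta_R\tV_R-k$. For large $n$, the proof of~\eqref{eq:glued} applies to $W_n$ with $S=n/2$ and uniform constants, since the nuclei coincide with $\mu_J$ in $B_n$. By~\eqref{eq:outer}, $\av{W_n^2}{n/2}\to0$. Any limit thus satisfies $\av{W^2}{s}\le Cs^{-1}\log(2s)$ and has Fermi level $k$. This proves item~1 for $v=0$.

For general $\epsilon_\infty$, we have $m_{\Phi_n}(n/2)\to\epsilon_\infty$ by~\eqref{eq:outer}. By item~2 of Lemma~\ref{lem:blowdown}, every limit has Fermi level $P_J(\epsilon_\infty)$. Uniqueness gives the convergence of the whole sequence of potentials and densities. This proves item~2 for $v=0$.

\paragraph{Step 6. The general charge $v$.}
Let $\Phi_n^v=\Phi[\one_{|x|\le n}\mu_J+v,\epsilon_n]$. By~\eqref{eq:finitebounds}, $\Phi_n^v-\Phi_n$ is bounded in $\dot H^1$. By Lemma~\ref{lem:compact}, subsequences converge to ground states for $\nu_J$. Their potentials differ from $\lim\Phi_n$ by an element of $\dot H^1$. Since $\av{\psi^2}{s}\le Cs^{-1}\|\psi\|_{L^6}^2$, they have Fermi level $P_J(\epsilon_\infty)$. Together with uniqueness, this proves item~2 and the existence part of item~1. It also shows that~\eqref{eq:outer} holds for $\Phi_n^v$.

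Let $(\gamma,\Phi)$ be any ground state for $\nu_J$. Comparing it with one of the states just constructed, we see from rigidity that it has a Fermi level $\epsilon$. If $\epsilon>0$, then~\eqref{eq:coherent} gives $\int_{B_\ell}\rho\ge c\ell^3$ for large $\ell$, which contradicts~\eqref{eq:growth}. So $\epsilon\le0$, and we can take $\epsilon_n=\epsilon-1/n$ above. Then $\av{(\Phi-\Phi_n^v)^2}{n/2}\to0$. Lemma~\ref{lem:mono}, with $S=n/2$, and~\eqref{eq:growth} give $\av{(\Phi-\lim\Phi_n^v)^2}{s}\le C/s$. Hence $\epsilon=P_J(\epsilon)\in I_J$, and item~1 is proved.

\paragraph{Step 7. Asymptotic properties.}
Let $(\gamma,\Phi)$ be a ground state for $\nu_J$ with Fermi level $\epsilon$. By Step 6 and uniqueness, $\Phi=\Phi^0+\psi$, where $\psi\in\dot H^1$ and $\Phi^0$ is the potential of a ground state for $\mu_J$ with the same Fermi level. We denote by $q^0$ the charge~\eqref{eq:tilde} of the latter. Recall that $m_{\Phi^0}(s)\to\epsilon$.

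After recentering at $t\be$ with $|t|\to\infty$, the function $\psi$ tends to $0$ in $L^2_\loc$, and $v$ tends weakly to $0$. By~\eqref{eq:leads}, the recentered potentials tend to $P_j(\epsilon)-V_j$ for $t\in a_j\Z\cap\R_j$. Lemma~\ref{lem:compact} and Theorem~\ref{thm:per} give the convergence of the density matrices and of the densities. This is item~3.

Next, $\rho_\gamma-\nu_J=q^0+(\tm_J-\mu_J)+\Delta\psi/(4\pi)$. Tested against $\varphi(\cdot/s)$, the second term is $O(1)$ and the third one is $O(s^{1/2})$. So~\eqref{eq:transfer} follows from~\eqref{eq:charge}, which is item~4.

Finally let $U=V-\theta_LV_L-\theta_RV_R$. Outside a compact set, $\mu_J\star Y=\sum_j\theta_j\,(\mu_j\star Y)$. If $I_L\cap I_R\ne\emptyset$, we thus have $U=-W-\psi$ there, where $W$ is built from $\Phi^0$ as in Step 4. By~\eqref{eq:finiteenergy}, $\nabla U$ is square integrable outside a ball. Conversely, assume that $\nabla U$ is square integrable outside a ball. By the Sobolev inequality, $U$ differs from a constant by an $L^6$ function near infinity. By item~3, this constant equals both $\kappa_L$ and $\kappa_R$. Since $\kappa_L+\kappa_R=2\mathcal F(\epsilon)=0$, both vanish, and $\epsilon\in I_L\cap I_R$. This proves item~5. \qed

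\end{document}
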